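# Convergent crossing (anti)symmetric Polyakov blocks in general dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Polyakov bootstrap expands a four-point function in exchange Witten diagrams of all three channels, plus contact diagrams. In $d\ge2$ the contact diagrams have so far been fixed by crossing (anti)symmetric dispersion relations. We show that the resulting series fails to converge uniformly in position space, because the contribution of a large spin family grows factorially. We then construct new theory-independent Polyakov blocks whose sum converges absolutely on the whole Mellin contour, and absolutely and uniformly for all positive cross ratios. Their contact terms have degree polynomial in the spin. The construction covers every representation of the crossing group and any number of subtractions, and it needs no locality constraints. The inputs are a twist gap, the usual fixed-$t$ dispersion relation, and a growth bound that follows from a lightcone bound on the double discontinuity.

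## 1 Introduction

Polyakov proposed to expand a CFT correlator in blocks that satisfy crossing individually, and to impose the OPE afterwards [2]. In its modern form a Polyakov block is a sum of three exchange Witten diagrams and some contact diagrams [3]. In 1d, analytic functionals fix the contact diagram and justify the expansion [4]. In $d\ge2$ the two-channel Polyakov–Regge expansion is well understood [5,6]. The three-channel expansion is harder, and it was remarked in [7] that it might converge only conditionally.

A prescription for the contact terms was obtained in [8] from a crossing symmetric dispersion relation, supplemented by locality constraints. Kaviraj [1] extended it to crossing antisymmetric functions and proposed the expansion

$$\mathcal G_+(u,v)=\sum_{\Delta,\ell}a_{\Delta,\ell}\,\mathcal P_{+,\Delta,\ell}(u,v),\tag{1.1}$$

working out the contact terms for $\ell=1,3,5$. Song then found closed forms for all spins in both sectors [9]. A one-parameter family of local dispersion relations followed [10], and the formula of [9] for general crossing representations was recently corrected in [11].

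This leaves the question of whether (1.1) converges. The analysis of [8] covers a bounded range of the dispersive parameter, and [12] treats flat space amplitudes. Position space involves an integral over an unbounded Mellin contour. To our knowledge, no three-channel expansion in $d\ge 2$ has been shown to survive this integral.

In this paper we prove two results, under assumptions listed in section 2.2.

* With the contact terms of [1,8,9,10], the spin $\ell$ term of a large spin family has size at least $c^\ell(\ell/2)!$ in position space. Uniform convergence therefore fails.
* There is a different, theory-independent choice of polynomial contact terms for which the expansion converges absolutely and uniformly. This holds in the antisymmetric, symmetric and mixed-symmetry sectors. The last of these contains the even spin antisymmetric correlators for which [1] gave no Witten diagram expansion.

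The construction starts from two dispersion relations, combined as in Roy's equations [13]. Their difference generates the null constraints [14]. We add a convergent infinite combination of these constraints, chosen so that every operator acquires its full exchange diagram in the third channel.

Section 2 fixes the kinematics and assumptions. Section 3 constructs the new blocks and proves convergence. Section 4 treats the earlier blocks, section 5 gives two applications, and section 6 concludes. Two appendices contain the analytic estimates.

**Notations:** As in [1], the subscript $+$ means crossing antisymmetric. We write $x_i=\operatorname{Im}s_i$ and $|x|=\max(|x_1|,|x_2|,|x_3|)$. The letters $C,c$ denote positive constants that may change from line to line. They never depend on the exchanged operator, its descendant level, or the integer $N$ introduced below.

## 2 Mellin amplitudes and the fixed-$s_2$ dispersion relation

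### 2.1 Basic kinematics

Consider four scalars of dimension $\Delta_\phi$ in $d\ge2$, possibly charged under a global symmetry. The correlator $\mathcal G(u,v)$, normalized as in [1], takes values in a finite-dimensional space $V$ of tensor structures. Its Mellin representation is

$$\mathcal G=\mathcal G_{\rm disc}+(uv)^{-\Delta_\phi/3}I[\mathcal M],\qquad I[F]=\int\frac{ds_1ds_2}{(2\pi i)^2}\,u^{s_1}v^{s_2}\prod_{i=1}^3\Gamma^2\big(\tfrac{\Delta_\phi}3-s_i\big)F(s_1,s_2).\tag{2.1}$$

Here $s_3=-s_1-s_2$, the contour is $\operatorname{Re}s_i=0$, and $\mathcal G_{\rm disc}$ is the disconnected part.

Crossing matrices $\sigma_{ij}$ represent $S_3$ on $V$. We call $F$ *covariant* if

$$F=\sigma_{ij}\,F\big|_{s_i\leftrightarrow s_j}\quad\text{for all } i\ne j .\tag{2.2}$$

Crossing says that $\mathcal M$ is covariant. The antisymmetric case is $V=\mathbb C$ with $\sigma_{ij}=-1$. We write $\mathrm{Sym}$ for the average over $S_3$ that projects onto covariant functions.

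The OPE reads $\mathcal G=u^{-\Delta_\phi}\sum_{\mathcal O}a_{\mathcal O}\,g_{\mathcal O}(u,v)$, where $a_{\mathcal O}\in V$ and $\sigma_{23}a_{\mathcal O}=(-1)^\ell a_{\mathcal O}$. For an operator of twist $\tau$ and spin $\ell$,

$$g_{\mathcal O}=\sum_{k\ge0}u^{h}g_{\mathcal O,k}(v),\qquad h=\tfrac\tau2+k,\qquad g_{\mathcal O,0}=(1-v)^\ell\,{}_2F_1(\tfrac\tau2+\ell,\tfrac\tau2+\ell;\tau+2\ell;1-v).$$

The Mack polynomials $Q=Q_{\mathcal O,k}$ have degree at most $\ell$ [15]. We normalize them by

$$g_{\mathcal O,k}(v)=\Gamma^2(\Delta_\phi-h)\int\frac{dt}{2\pi i}\,v^t\,\Gamma^2(-t)\Gamma^2(h+t)\,Q\big(t+\tfrac{\Delta_\phi}3\big).\tag{2.3}$$

The pair $(\mathcal O,k)$ contributes a pole $a_{\mathcal O}Q(s_2)/(m-s_1)$ to $\mathcal M$, with $m=h-2\Delta_\phi/3$. The symmetry $g_{\mathcal O,k}(v)=(-1)^\ell v^{-h}g_{\mathcal O,k}(1/v)$ gives

$$Q(-m-s)=(-1)^\ell Q(s).\tag{2.4}$$

We define the exchange Witten diagram with $n$ subtractions by

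$$W_{\mathcal O}(s_1,s_2)=\sum_k\Big(\frac{s_1}{m}\Big)^n\frac{Q(s_2)}{m-s_1}.\tag{2.5}$$

Other definitions differ from it by a polynomial, that is, by contact diagrams. Sums over $\mathcal O$ exclude the identity from now on, unless stated otherwise.

### 2.2 Assumptions

**(A0) Twist gap.** All twists satisfy $\tau\ge\tau_{\rm gap}>4\Delta_\phi/3$.

This gives $m\ge m_0>0$, so the straight contour in (2.1) separates the poles. Fix a small $\delta\le\min(m_0/4,1/12)$ and let $\Omega=\{|\operatorname{Re}s_1|<\delta,\ |\operatorname{Re}s_2|<\delta\}$. At fixed $s_2$, the pair $(\mathcal O,k)$ contributes the poles

$$X=Q(s_2)\Big[\frac{a_{\mathcal O}}{m-s_1}+\frac{\sigma_{13}a_{\mathcal O}}{m-s_3}\Big].\tag{2.6}$$

Let $T_1^{(n)}$ take the Taylor polynomial of degree $<n$ in $s_1$ about $0$, at fixed $s_2$. Define $T_2^{(n)}$ by exchanging the two variables.

**(A1) Dispersion relation.** $\mathcal M$ is covariant and holomorphic in $\Omega$. For some $n_0\ge1$,

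$$(1-T_1^{(n_0)})\mathcal M=\sum_{\mathcal O,k}(1-T_1^{(n_0)})X,\tag{2.7}$$

and the absolute values of the terms have a locally uniformly convergent sum in $\Omega$.

This is the standard dispersion relation of [5,6] for Regge growth $O(s_1^{n_0-\epsilon})$. The growth allowed in [1] corresponds to $n_0\le3$.

For a function of one variable, put $\|f\|_\kappa=\sup_{|\operatorname{Re}s|<\delta}|f(s)|e^{-\kappa|\operatorname{Im}s|}$.

**(A2) Growth along the contour.** For some $n\ge n_0$ and $0<\kappa<2\pi$,

$$\sum_{\mathcal O,k}\mu_{\mathcal O,k}<\infty,\qquad \mu_{\mathcal O,k}=\frac{|a_{\mathcal O}|\,\|Q\|_\kappa}{m^{n+1}}.\tag{2.8}$$

The Gamma functions in (2.1) decay like $e^{-2\pi|x|}$. So (A2) says, with a small margin, that the ordinary dispersion relation can be transformed to position space term by term. Appendix B derives (A2), for any $\kappa>3\pi/2$ and large $n$, from a lightcone bound on the double discontinuity.

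## 3 Convergent Polyakov blocks

We now state the main result.

**Theorem 1.** *Assume (A0)–(A2), and fix $\eta>0$ with $\eta\le1$ and $\kappa+5\eta<2\pi$. There are blocks $\mathcal P_{\mathcal O}$, linear in $a_{\mathcal O}$ and otherwise determined by $d,\Delta_\phi,\Delta,\ell$, the $\sigma_{ij}$ and the choices $n_0,n,\eta$, with the following properties.*

*(a) Each block is covariant, and*

$$\mathcal P_{\mathcal O}=W_{\mathcal O}(s_1,s_2)\,a_{\mathcal O}+W_{\mathcal O}(s_2,s_1)\,\sigma_{12}a_{\mathcal O}+W_{\mathcal O}(s_3,s_2)\,\sigma_{13}a_{\mathcal O}+\mathcal C_{\mathcal O}.\tag{3.1}$$

*The contact term $\mathcal C_{\mathcal O}$ is a polynomial of degree at most $C(1+\ell)^q$, where $q$ depends only on $\eta$.*

*(b) On the whole Mellin contour,*

$$\mathcal M=\mathcal M_0+\sum_{\mathcal O}\mathcal P_{\mathcal O},\qquad \sum_{\mathcal O}\ \sup\, e^{-(\kappa+5\eta)|x|}\,|\mathcal P_{\mathcal O}|<\infty.\tag{3.2}$$

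*Here $\mathcal M_0$ is a covariant polynomial of degree $<n_0$ in $s_1$. It vanishes in the antisymmetric case if $n_0\le3$. It is a constant in the symmetric case if $n_0\le2$.*

*(c) Let $0\le\Theta<2\pi-\kappa-5\eta$. In the region $|\arg u|,|\arg v|,|\arg(u/v)|\le\Theta$,*

$$I[\mathcal M]=I[\mathcal M_0]+\sum_{\mathcal O}I[\mathcal P_{\mathcal O}],\qquad\sum_{\mathcal O}\sup|I[\mathcal P_{\mathcal O}]|<\infty .\tag{3.3}$$

The region in (c) contains all $u,v>0$, and hence every Euclidean configuration. In the antisymmetric case (3.1) has the form $W^{(s)}-W^{(t)}-W^{(u)}+\text{contacts}$ proposed in [1].

The proof occupies the rest of this section. We work with one pair $(\mathcal O,k)$ at a time and abbreviate $a=a_{\mathcal O}$, $\mu=\mu_{\mathcal O,k}$, $T_i=T_i^{(n)}$ and $U_i=1-T_i$. The symbol $\simeq$ means equality up to a polynomial in $s_1,s_2$.

### 3.1 Null functions

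The fixed-$s_1$ counterpart of (2.6) is $Y(s_1,s_2)=\sigma_{12}X(s_2,s_1)$. Since $\sigma_{12}\sigma_{13}=\sigma_{13}\sigma_{23}$,

$$Y=Q(s_1)\Big[\frac{\sigma_{12}a}{m-s_2}+\frac{(-1)^\ell\sigma_{13}a}{m-s_3}\Big].$$

Applying $U_1$ to (2.7), and then crossing, gives $U_1\mathcal M=\sum U_1X$ and $U_2\mathcal M=\sum U_2Y$. Define

$$Z=U_1X+T_1U_2Y,\qquad \mathcal N=U_1U_2(X-Y).$$

Taylor coefficients commute with locally uniform sums, so

$$\sum_{\mathcal O,k}Z=\mathcal M-T_1T_2\mathcal M,\qquad\sum_{\mathcal O,k}\mathcal N=0.\tag{3.4}$$

The first identity is of Roy type. The second collects the null constraints.

We need the size of these functions. Explicitly,

$$U_1X=Q(s_2)\Big[\Big(\frac{s_1}m\Big)^n\frac a{m-s_1}+\Big(\frac{-s_1}{m+s_2}\Big)^n\frac{\sigma_{13}a}{m+s_1+s_2}\Big].$$

Every denominator has modulus at least $m/2$ in $\Omega$. Cauchy's estimate controls the Taylor coefficients in $s_2$. Hence, in $\Omega$,

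$$|U_1X|+|T_2U_1X|\le C\mu\, e^{\eta|x_1|+\kappa|x_2|},\qquad |U_2Y|+|T_1U_2Y|\le C\mu\, e^{\kappa|x_1|+\eta|x_2|}.\tag{3.5}$$

Next we identify the poles. The $s_3$ terms of $X-Y$ combine into

$$\sigma_{13}a\,\frac{Q(s_2)-(-1)^\ell Q(s_1)}{m+s_1+s_2}.$$

By (2.4) this is a polynomial of degree $<\ell$. Using $Z=X-T_1(X-Y)-T_1T_2Y$, we obtain

$$Z\simeq X+\sigma_{12}a\,\frac{T_1Q(s_1)}{m-s_2}.\tag{3.6}$$

Similarly, $\mathcal N$ equals $A-B$ plus a polynomial of degree $<\ell$, where

$$A=a\,\frac{(s_1/m)^n}{m-s_1}\,U_2Q(s_2),\qquad B=\sigma_{12}a\;U_1Q(s_1)\,\frac{(s_2/m)^n}{m-s_2}.\tag{3.7}$$

So $Z$ has the correct poles in $s_1$ and $s_3$. For $\ell\ge n$ its residue in $s_2$ is incomplete, and the missing part is exactly $B$.

We therefore look for one linear operator, the same for every $\mathcal O$, that keeps $B$ and discards $A$ up to polynomials. It must also be bounded, so that the second sum in (3.4) remains zero. The two terms can be told apart because $A$ is polynomial in $s_2$, while $B$ is polynomial in $s_1$.

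### 3.2 Separating the two channels

Put $\rho=\tanh(\xi/12)$. Define polynomials $p_j$ of degree $j$, dual functions $\psi_j$, and coefficients $f_j$ by

$$e^{\xi s}=\operatorname{sech}\tfrac\xi{12}\sum_{j\ge0}p_j(s)\rho^j,\qquad\psi_j(s)=\int_{\mathbb R}d\xi\,e^{-\xi s}\rho^j\operatorname{sech}\tfrac\xi{12},\qquad f_j=\int_{-i\infty}^{i\infty}\frac{ds}{2\pi i}\,\psi_j(s)f(s).$$

The $p_j$ are Meixner–Pollaczek polynomials. Moving the $\xi$ contour to $\operatorname{Im}\xi=\pm3\pi$, where $|\rho|=1$, gives

$$|\psi_j(s)|\le Ce^{-3\pi|\operatorname{Im}s|}\qquad(|\operatorname{Re}s|\le\tfrac1{24}),\tag{3.8}$$

uniformly in $j$. Fourier inversion and analytic continuation then give

$$(e^{\xi s})_j=\rho^j\operatorname{sech}\tfrac{\xi}{12}\qquad(|\operatorname{Im}\xi|<3\pi).\tag{3.9}$$

Differentiating at $\xi=0$ shows that every polynomial satisfies $f=\sum_jf_jp_j$, with $f_j=0$ for $j>\deg f$.

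We use smoothed partial sums of this expansion. Set

$$b=\tan\tfrac\eta{12},\quad\theta=\arctan\tfrac{b^2}2,\quad\alpha=1+\tfrac\theta\pi,\quad q=\Big\lceil\tfrac{2\alpha+1}{\alpha-1}\Big\rceil,\quad H(\nu)=e^{-\nu^\alpha-\nu^{-\alpha}}.$$

For an integer $N\ge1$, let $e_j$ be proportional to $H(j/N^2)$ for $N\le j\le N^q$ and zero otherwise, with $\sum_je_j=1$. Define

$$S_Nf=\sum_{j\ge0}\varphi_jf_jp_j,\qquad\varphi_j=\sum_{i>j}e_i.\tag{3.10}$$

Then $S_Nf$ is a polynomial of degree $<N^q$. Moreover $S_Nf=f$ whenever $f$ is a polynomial of degree $<N$. Appendix A proves the following estimate.

**Lemma 2.** *Let $0\le\kappa'\le2\pi$, and let $f$ be holomorphic for $|\operatorname{Re}s|<\delta$ with $\|f\|_{\kappa'}<\infty$. For all real $y$,*

$$|f(iy)-S_Nf(iy)|\le CN^{-3\delta}\,\|f\|_{\kappa'}\,e^{(\kappa'+2\eta)|y|}.\tag{3.11}$$

The smoothing makes a single operator $S_N$ nearly preserve every growth rate $\kappa'$ at once. We need this because (3.5) has different rates in the two variables.

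Now define, with $S_{1/2}=0$,

$$\mathcal T=\sum_{N=1,2,4,8,\dots}(S_N-S_{N/2})\otimes(1-S_N).\tag{3.12}$$

The first factor acts on $s_1$ and the second on $s_2$. In the basis $p_i(s_1)p_j(s_2)$, this operator is a smoothed step function that keeps $j\gg i$ and removes $i\gg j$.

Suppose that $F$ is holomorphic in $\Omega$ and $|F|\le e^{\kappa'|x_1|+\kappa''|x_2|}$ there, with $\kappa',\kappa''\in[0,2\pi]$. Apply Lemma 2 first in $s_2$, at fixed $s_1$, and then in $s_1$. The $N$-th term of (3.12) is $O(N^{-3\delta})$, so on the contour

$$|\mathcal TF|\le Ce^{(\kappa'+2\eta)|x_1|+(\kappa''+2\eta)|x_2|}.\tag{3.13}$$

### 3.3 Contact diagrams

Our candidate for the contribution of $(\mathcal O,k)$ is

$$P=Z-\mathcal T\mathcal N.\tag{3.14}$$

Let $N_\ell$ be the smallest power of two exceeding $\ell$. Let $R$ be a polynomial of degree $\le\ell$, and let $f$ be as in Lemma 2.

For $N\ge N_\ell$ we have $(1-S_N)R=0$. Therefore

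$$\mathcal T(f\otimes R)=\sum_{N<N_\ell}(S_N-S_{N/2})f\otimes(1-S_N)R\simeq0.$$

For $N>N_\ell$ we have $(S_N-S_{N/2})R=0$, and the remaining terms telescope to $S_{N_\ell}R=R$. Therefore

$$\mathcal T(R\otimes f)=R\otimes f-\sum_{N\le N_\ell}(S_N-S_{N/2})R\otimes S_Nf\simeq R\otimes f.$$

By (3.7), these identities give $\mathcal T\mathcal N\simeq-B$. Combining this with (3.6) and $T_1Q+U_1Q=Q$,

$$P\simeq\frac{Q(s_2)\,a}{m-s_1}+\frac{Q(s_1)\,\sigma_{12}a}{m-s_2}+\frac{Q(s_2)\,\sigma_{13}a}{m-s_3}.\tag{3.15}$$

The residues on the right are mapped to one another by $S_3$, by (2.4) and $\sigma_{23}a=(-1)^\ell a$. Hence $\mathrm{Sym}\,P$ has the same poles and residues, and it too obeys (3.15).

Every polynomial discarded along the way has degree at most $2N_\ell^q+\ell+2n$, independently of $k$. The sum over $k$ of the exchange terms converges by (A2), and the sum of the $P$ converges by (3.16) below. A convergent sum of polynomials of bounded degree is a polynomial of that degree. Thus $\sum_k\mathrm{Sym}\,P$ has the form (3.1).

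### 3.4 Convergence

Write $\mathcal N=U_2U_1X-U_1U_2Y$ and apply (3.5) and (3.13) to each term. On the contour this gives

$$|\mathrm{Sym}\,P|\le C\mu\,e^{(\kappa+5\eta)|x|}.\tag{3.16}$$

By (A2), the series $\sum U_2U_1X$ and $\sum U_1U_2Y$ converge absolutely in the respective weighted norms of (3.5). The operator $\mathcal T$ is bounded in both norms, so it commutes with both sums. By (3.4) the two sums are the same function. Hence $\sum\mathcal T\mathcal N=0$. Symmetrizing the first identity in (3.4), we arrive at

$$\mathcal M=\mathrm{Sym}\,T_1T_2\mathcal M+\sum_{\mathcal O,k}\mathrm{Sym}\,P.\tag{3.17}$$

To pass to position space, note that $|x_1|+|x_2|+|x_3|=2|x|$. Stirling's formula then gives

$$\Big|\prod_i\Gamma^2\big(\tfrac{\Delta_\phi}3-s_i\big)\Big|\le C(1+|x|)^Ce^{-2\pi|x|}.$$

The set $|x|\le1$ is a hexagon with vertices $(x_1,x_2)=\pm(1,0),\pm(0,1),\pm(1,-1)$. So $|u^{s_1}v^{s_2}|\le e^{\Theta|x|}$ in the region of Theorem 1(c). Together with (3.16), this yields

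$$\sup|I[\mathrm{Sym}\,P]|\le C\mu.$$

Dominated convergence allows us to integrate (3.17) term by term.

### 3.5 The subtraction polynomial

It remains to reduce the first term of (3.17). Let $\mathcal V$ be the space of covariant polynomials of total degree $\le2n-2$. Let $\mathcal V_0\subset\mathcal V$ consist of those with degree $<n_0$ in $s_1$. By covariance these also have degree $<n_0$ in $s_2$. So $L=\mathrm{Sym}\,T_1T_2$ is the identity on $\mathcal V_0$.

The subspace $\mathcal V_0$ is the common kernel of the Taylor coefficients of $s_1^is_2^j$ with $i\ge n_0$ and $i+j\le2n-2$. We can therefore choose a linear map $K$ into $\mathcal V$ that depends only on these coefficients and satisfies $F-KF\in\mathcal V_0$ for all $F\in\mathcal V$. By (A1), $K\mathcal M=\sum KX$, with absolute convergence.

Let $\mathcal M_\le\in\mathcal V$ be the Taylor polynomial of $\mathcal M$ of total degree $2n-2$. Put $\mathcal M_0=\mathcal M_\le-K\mathcal M$, which lies in $\mathcal V_0$. Then

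$$L\mathcal M=L\mathcal M_\le=\mathcal M_0+\sum_{\mathcal O,k} LKX.$$

The final blocks are

$$\boxed{\ \mathcal P_{\mathcal O}=\sum_k\Big[\mathrm{Sym}\,(Z-\mathcal T\mathcal N)+LKX\Big].\ }\tag{3.18}$$

The added terms form an absolutely summable series in the finite-dimensional space $\mathcal V$, so all the estimates above still hold.

A nonzero antisymmetric polynomial is divisible by $w=(s_1-s_2)(s_2-s_3)(s_3-s_1)$, which has degree 3 in $s_1$. A nonconstant symmetric polynomial has degree at least 2 in $s_1$. This gives the statements about $\mathcal M_0$ and completes the proof of Theorem 1. ∎

## 4 The dispersive blocks at large spin

We now examine the blocks of [1], with the nonlocal terms removed as prescribed there. For $\ell=2r+1$, equation (2.4) lets us write $Q(t)=(2t+m)R\big(-t(m+t)\big)$, where $R$ has degree at most $r$. The closed form of the blocks found in [9], normalized to the residues above, is

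$$D_{\mathcal O}=\sum_kD_{\mathcal O,k},\qquad D_{\mathcal O,k}=-\frac{w\,R(s_1s_2s_3/m)}{(m-s_1)(m-s_2)(m-s_3)}.\tag{4.1}$$

We consider operators for which this sum over $k$ converges, since otherwise the block is undefined.

**Theorem 3.** *Let antisymmetric OPE data obey (A0) and (A2). Suppose they contain a sequence of operators with bounded twist, $\ell\to\infty$, and*

$$|a_{\mathcal O}|/\Gamma^2(\Delta_\phi-\tfrac\tau2)\ge e^{-C\ell}.\tag{4.2}$$

*Then, for large $\ell$ in this sequence,*

$$\sup_{u,v>0}\big|a_{\mathcal O}I[D_{\mathcal O}]\big|\ge c^\ell\,\big(\tfrac{\ell-3}2\big)!\,.\tag{4.3}$$

Condition (4.2) is mild. It holds for a double twist family whose OPE coefficients behave as $4^{-\ell}$ times a power of $\ell$ and whose anomalous dimensions decay as a power. This is the behavior found in the lightcone bootstrap [16].

To prove (4.3), write

$$D_{\mathcal O}=W_{\mathcal O}(s_1,s_2)-W_{\mathcal O}(s_2,s_1)-W_{\mathcal O}(s_3,s_2)+\mathcal K_{\mathcal O}.$$

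The poles cancel for each $k$, so $\mathcal K_{\mathcal O}$ is a polynomial. By (A2), the three exchange terms contribute a bounded amount to the left side of (4.3). It suffices to bound $\mathcal K_{\mathcal O}$ from below.

**The top coefficient.** Let $\lambda_k$ be the coefficient of $t^\ell$ in $Q_{\mathcal O,k}$. The explicit Mack polynomials in Appendix A of [1] give, up to a sign independent of $k$,

$$\lambda_k=\frac{\Gamma(\tau+2\ell)\Gamma(\tau+2\ell-1)}{\Gamma(\tau+\ell-1)\Gamma^4(\frac\tau2+\ell)\Gamma^2(\Delta_\phi-\frac\tau2)}\cdot\frac{(1+\frac\tau2-\Delta_\phi)_k^2}{k!\,(\Delta-\frac d2+1)_k}.$$

The leading coefficient of $R$ is $(-1)^r\lambda_k/2$. The exchange terms have degree at most $2r+n$ at infinity. So for $r>n$, the polynomial $\mathcal K_{\mathcal O}$ has degree $3r$, with top homogeneous part

$$\tfrac12(-1)^r\Lambda\,w\,(s_1s_2s_3)^{r-1},\qquad\Lambda=\sum_k\lambda_k\,m^{-r}.$$

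In particular, its coefficient of $s_1^{\ell}s_2^{r-1}$ is $\Lambda$. The terms in $\Lambda$ cannot cancel, since they all have one sign. Keeping only $k=0$ and using (4.2), we get

$$|a_{\mathcal O}\Lambda|\ge c^\ell/\ell!\,.\tag{4.4}$$

**Passing to position space.** For a polynomial $F$, consider

$$F_{ij}=\int\frac{ds_1ds_2}{(2\pi i)^2}\,\psi_i(s_1)\psi_j(s_2)F(s_1,s_2).$$

By (3.9), $(s^l)_i$ vanishes for $l<i$ and equals $i!/12^i$ for $l=i$. Hence

$$(\mathcal K_{\mathcal O})_{\ell,r-1}=\Lambda\,\ell!\,(r-1)!/12^{3r}.\tag{4.5}$$

Now set $\Psi=\psi_i(s_1)\psi_j(s_2)/\prod_l\Gamma^2(\frac{\Delta_\phi}3-s_l)$. This function is holomorphic for $|\operatorname{Re}s_{1,2}|\le\frac1{24}$. By (3.8) and Stirling's formula it is bounded there by $Ce^{-|x_1|-|x_2|}$, uniformly in $i,j$. Shifting contours shows that its inverse Mellin transform is bounded by $Ce^{-(|\log u|+|\log v|)/24}$. Parseval's identity therefore gives

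$$|F_{ij}|\le C\sup_{u,v>0}|I[F]|.$$

Combining this with (4.4) and (4.5) proves (4.3). ∎

The same argument applies to the symmetric blocks of [8]. For $\ell=2r$, write $Q(t)=R(-t(m+t))$. The closed form of [9] is

$$D_{\mathcal O,k}=\frac{(2m^3+s_1s_2s_3)\,R(s_1s_2s_3/m)}{m\prod_i(m-s_i)}-\frac{2R(0)}m .$$

The contact term has degree $3r$, and the coefficient of $s_1^{2r}s_2^r$ is $-\sum_k\lambda_km^{-r-1}$. This gives the lower bound $c^\ell(\ell/2)!$. In the three-channel parametric blocks of [10] with fixed parameter $\lambda>0$, the only change in this coefficient is $m\to m+\lambda$, so the same bound holds.

Thus the earlier series has unbounded terms in the same norm in which (3.3) converges absolutely.

## 5 Applications

### 5.1 The Polyakov equation

Equating (3.3) with the OPE gives, for $0<z,\bar z<1$, where $u=z\bar z$ and $v=(1-z)(1-\bar z)$,

$$\mathcal G_{\rm disc}+(uv)^{-\Delta_\phi/3}\Big(I[\mathcal M_0]+\sum_{\mathcal O}I[\mathcal P_{\mathcal O}]\Big)=u^{-\Delta_\phi}\sum_{\mathcal O\ \text{incl. identity}}a_{\mathcal O}\,g_{\mathcal O}.\tag{5.1}$$

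Every correlator satisfying our assumptions obeys this equation.

There is also a converse. The bound (3.16) did not use the dispersion relation or crossing of $\mathcal M$. So the left side of (5.1) converges for any data obeying (A0) and (A2), provided the right side of (2.7) converges as required in (A1). The left side satisfies crossing term by term. Therefore (5.1) by itself implies crossing of the OPE sum, and no locality constraints need to be added.

### 5.2 Global symmetry

For an $O(N)$ vector, the three products of Kronecker deltas span the trivial representation of $S_3$ plus the two-dimensional one. The combination that is odd under a single crossing lies in the two-dimensional representation and contains both even and odd spins. For such correlators, [1] gave a dispersion relation but no Witten diagram expansion.

Theorem 1 applies to all of $V$. Projecting (3.3) onto the odd eigenvector of the crossing matrix gives a convergent Witten diagram expansion of that combination, with both spin parities included.

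## 6 Conclusion

Under (A0)–(A2), a correlator in $d\ge2$ has a three-channel Polyakov expansion with theory-independent polynomial contact terms that converges absolutely and uniformly in position space. The contact terms obtained from crossing (anti)symmetric dispersion relations do not have this property. Several questions remain.

1. *The assumptions.* We have not derived (A1), or the lightcone bound of Appendix B, from the CFT axioms. Condition (A0) holds for the 3d Ising spin field. It excludes correlators with twist zero exchange, such as the WZW example of [1].

2. *The degree of the contact terms.* The exponent $q$ is explicit but very large, and we have not tried to optimize it. It would be useful to know whether degree $O(\ell)$ is compatible with uniform convergence in position space.

3. *Sum rules.* We have not justified decomposing (5.1) term by term into double trace blocks. This requires control of the series near $s_1=\Delta_\phi/3+p$, $p=0,1,\dots$, away from the contour.

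4. *The earlier series.* Theorem 3 concerns the supremum over $u,v$. It does not exclude convergence in a weaker sense, or a resummation. It also does not affect Mellin space sum rules used within their domain of convergence.

## A Proof of Lemma 2

We use Lindelöf's summation formula and a polynomial approximation to the Cauchy kernel, in the spirit of Dzyadyk's kernels [17].

### A.1 A peak polynomial

Let $E_N(z)=\sum_je_jz^j$, so that $E_N(1)=1$. We claim that

$$|E_N(z)|\le\frac C{1+N|1-z|}\quad\text{on}\quad\mathcal Z=\big\{|z|\le1/b,\ \ \log|z|\le\cot\theta\,|\arg z|\big\}.\tag{A.1}$$

Here $\arg z\in[-\pi,\pi]$. Since $\mathcal Z$ is bounded, it suffices to treat large $N$.

Put $\zeta=\log z$. By complex conjugation we may take $0\le\operatorname{Im}\zeta\le\pi$. Then $\arg\zeta\in[\theta,\pi]$, unless $\zeta=0$. Let $\vartheta=(\pi-\theta)/2$, so that $\alpha\vartheta<\pi/2$. In the sector $|\arg\nu|\le\vartheta$, the function $H$ decays faster than any exponential at infinity and faster than any power at zero. The residue theorem gives

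$$\sum_{j\ge1}H(j/N^2)z^j=\oint\frac{H(\nu/N^2)\,e^{\nu\zeta}}{e^{2\pi i\nu}-1}\,d\nu,\tag{A.2}$$

where the contour consists of the two rays $\arg\nu=\pm\vartheta$.

On the upper ray we have

$$|e^{2\pi i\nu}-1|^{-1}\le C(1+1/|\nu|),\qquad \operatorname{Re}(\nu\zeta)\le-|\nu||\zeta|\sin(\theta/2).$$

On the lower ray, extract a factor $e^{-2\pi i\nu}$ from the denominator. This replaces $\zeta$ by $\zeta-2\pi i$, which has modulus at least $|\zeta|$ and argument in $[-\pi,-\theta]$. So the same estimates apply. Substituting $|\nu|=N^2y$, the modulus of (A.2) is at most

$$CN^2\int_0^\infty|H(ye^{i\vartheta})|\,(1+1/y)\,e^{-cN^2y|\zeta|}\,dy\le\frac{CN^2}{1+N^2|\zeta|}.$$

We now remove the terms of (A.2) that do not occur in $E_N$.

* The terms with $j<N$ sum to at most $Nb^{-N}e^{-N^\alpha}$, which is bounded.
* For $j>N^q$, the choice of $q$ gives $(j/N^2)^\alpha\ge jN$. These terms sum to at most $\sum_{j\ge1}(e^{-N}/b)^j$, which is bounded for large $N$.

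The normalizing sum of the $e_j$ is at least $cN^2$, because it includes the range $N^2\le j\le2N^2$. Therefore

$$|E_N(z)|\le \frac{C}{1+N^2|\zeta|}+\frac{C}{N^2}.$$

Since $|1-z|$ is bounded on $\mathcal Z$ and $|1-z|\le|\zeta|/b$, the claim (A.1) follows.

### A.2 Plane waves

Let $\kappa_1=\kappa'+\eta$ and $\kappa_2=\kappa'+2\eta<3\pi$. Take $|\operatorname{Im}\xi|=\kappa_1$ and $s=iy$. Write $\rho'=\tanh(\xi'/12)$ and $z=\rho/\rho'$.

By (3.9),

$$S_Ne^{\xi s}=\operatorname{sech}\tfrac\xi{12}\sum_j\varphi_j\rho^jp_j(s).$$

Express $p_j$ by Cauchy's formula in $\rho'$, and use $\sum_j\varphi_jz^j=(1-E_N(z))/(1-z)$. This gives

$$S_Ne^{\xi s}=\oint\frac{d\xi'}{2\pi i}\,\frac{e^{\xi's}\,[1-E_N(z)]}{12\sinh\frac{\xi'-\xi}{12}}.$$

In the strip $|\operatorname{Im}\xi'|\le\kappa_2$, the integrand is singular only at $\xi'=0$, and it decays at both ends. We can therefore expand the contour to the boundary of the strip. The term without $E_N$ gives $e^{\xi s}$, so

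$$e^{\xi s}-S_Ne^{\xi s}=\oint_{|\operatorname{Im}\xi'|=\kappa_2}\frac{d\xi'}{2\pi i}\,\frac{e^{\xi's}E_N(z)}{12\sinh\frac{\xi'-\xi}{12}}.\tag{A.3}$$

We check that $z\in\mathcal Z$ on this contour. The image of the strip under $\tanh(\cdot/12)$ is a convex lens. It lies in the unit disc and contains the disc of radius $b$. The point $\rho$ is inside it and $\rho'$ is on its boundary, so $|z|\le1/b$.

Let $\omega$ be the angle from the outward normal at $\rho'$ to $\rho'$ itself. Convexity gives

$$\cos\omega\ge b,\qquad |z|\cos(\omega+\arg z)\le\cos\omega.$$

If $|\arg z|\le b/2$, then $\cos(\omega+\arg z)\ge(1-|\arg z|/b)\cos\omega$, and so $\log|z|\le2|\arg z|/b$. Otherwise $\log|z|\le1/b\le2|\arg z|/b^2$. Since $\cot\theta=2/b^2$, we have $z\in\mathcal Z$ in both cases.

Next, $|\operatorname{Im}(\xi'-\xi)|/12$ lies in $[\eta/12,\pi/2]$. Hence $|\sinh\frac{\xi'-\xi}{12}|\ge ce^{|\operatorname{Re}(\xi'-\xi)|/12}$, and

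$$|1-z|\ge|\rho'-\rho|=\frac{|\sinh\frac{\xi'-\xi}{12}|}{|\cosh\frac\xi{12}\cosh\frac{\xi'}{12}|}\ge ce^{-|\operatorname{Re}\xi|/6}.$$

Inserting (A.1) into (A.3) yields

$$|e^{\xi s}-S_Ne^{\xi s}|\le Ce^{\kappa_2|y|}\min\big(1,\ e^{|\operatorname{Re}\xi|/6}/N\big).\tag{A.4}$$

### A.3 General functions

Split $f=f_++f_-$, where $f_\pm=f/(1+e^{\pm6\pi is})$. Since $\delta\le1/12$, these functions are holomorphic in the strip, and

$$|f_\pm(s)|\le\|f\|_{\kappa'}\,e^{\kappa'|\operatorname{Im}s|}\min(1,e^{\pm6\pi\operatorname{Im}s}).$$

Because $\kappa'<\kappa_1<6\pi-\kappa'$, the transforms

$$\hat f_\pm(\xi)=\int\frac{ds}{2\pi i}\,f_\pm(s)e^{-\xi s}$$

converge on the lines $\operatorname{Im}\xi=\mp\kappa_1$. Shifting the $s$ contour within the strip gives $|\hat f_\pm|\le C\|f\|_{\kappa'}e^{-\delta|\operatorname{Re}\xi|}$.

By Fourier inversion, $f_\pm(s)=\int d\xi\,\hat f_\pm(\xi)e^{\xi s}$ along these lines. The bound (3.8) lets us apply $S_N$ under the integral. Use (A.4) together with $\min(1,t)\le t^{3\delta}$. The remaining integral is $\int e^{-\delta|\operatorname{Re}\xi|/2}\,d\operatorname{Re}\xi$, which converges. This proves (3.11). ∎

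## B The growth bound from the double discontinuity

Put $\chi_{\mathcal O}=\sin^2\pi(\frac\tau2-\Delta_\phi)$ for $\tau>2\Delta_\phi-1$, and $\chi_{\mathcal O}=1$ otherwise. The sum

$$\mathcal D(z,\bar z)=\sum_{\mathcal O}|a_{\mathcal O}|\,\chi_{\mathcal O}\,g_{\mathcal O}(z,\bar z)$$

is a positive majorant of the double discontinuity, up to normalization.

**Proposition 4.** *Assume (A0) and the unitarity bounds. Suppose that, for some $p\ge0$ and $0\le\beta<\Delta_\phi/3$,*

$$\mathcal D(z,\bar z)\le C(1-z)^{-p}(1-\bar z)^{-\beta}\qquad(0<z\le\bar z<1).\tag{B.1}$$

*Then (A2) holds for every $\kappa>3\pi/2$, every $\delta<\Delta_\phi/3-\beta$ allowed in section 2.2, and all sufficiently large $n$.*

The crossed channel OPE suggests that (B.1) holds for any $\beta>\max(0,\Delta_\phi-\tau_{\rm gap}/2)$. By (A0), such a $\beta$ can be chosen below $\Delta_\phi/3$.

The proof uses one known fact about conformal blocks [18]. Put $\varrho(z)=(1-y)/(1+y)$ with $y=\sqrt{1-z}$. A unitary block is a series in $\varrho(z)$ and $\varrho(\bar z)$ with nonnegative coefficients and exponents in $\tau/2+\mathbb Z_{\ge0}$. The series converges for $z,\bar z\notin[1,\infty)$. Consequently

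$$|g_{\mathcal O}(z,\bar z)|\le g_{\mathcal O}(z_*,\bar z_*),\qquad\varrho(z_*)=|\varrho(z)|,\quad\varrho(\bar z_*)=|\varrho(\bar z)|,\tag{B.2}$$

and $\mathcal D$ increases in each argument.

**Location of $z$ and $\bar z$.** Fix an integer $J\ge2$. Take $|u|\le1-1/J=:\cos\phi$ and $\operatorname{Re}v\ge0$, with $0<|v|\le1$. In terms of $\omega=z-1$ we have $u=(1+\omega)(1+v/\omega)$.

If $|\arg\omega|\le\phi$, then $|1+\omega|>1$ and $|1+v/\omega|\ge\cos\phi$. This contradicts the bound on $u$. Therefore $|\arg(1-z)|<\pi-\phi$, which gives $(\operatorname{Re}y)^2\ge|1-z|/(2J)$. The same holds for $\bar z$. In particular, $u^{-\tau/2}g_{\mathcal O}$ is holomorphic throughout this region.

The numbers $1-z$ and $1-\bar z$ have sum $1+v-u$ and product $v$. So both have modulus at most 4. The larger has modulus at least $1/(2J)$, and the smaller at least $|v|/4$. Also,

$$\sqrt{1-z_*}=\frac{1-|\varrho|}{1+|\varrho|}\ge\frac{\operatorname{Re}y}{|1+y|^2}\ge\frac{\operatorname{Re}y}9.$$

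These estimates and (B.1) give $\mathcal D(z_*,\bar z_*)\le CJ^{2p+2\beta}|v|^{-\beta}$.

**Descendant levels.** Extract $g_{\mathcal O,k}(v)$ by Cauchy's formula on the circle $|u|=1-1/J$. For $h<J$ we have $|u|^{-h}\le4$, and each operator has at most $J$ such levels. Summing over operators under the integral and using (B.2),

$$\sum_{\mathcal O,k:\ h<J}|a_{\mathcal O}|\,\chi_{\mathcal O}\,|g_{\mathcal O,k}(v)|\le CJ^{1+2p+2\beta}|v|^{-\beta}.\tag{B.3}$$

**Mellin transform.** Let $t=s-\Delta_\phi/3$ with $|\operatorname{Re}s|<\delta$. By (A0), both $-\operatorname{Re}t$ and $h+\operatorname{Re}t$ exceed $\gamma:=\Delta_\phi/3-\delta$, and $\gamma>\beta$. Inverting (2.3),

$$Q(s)=\frac{\int_0^\infty dv\,v^{-t-1}g_{\mathcal O,k}(v)}{\Gamma^2(\Delta_\phi-h)\,\Gamma^2(-t)\,\Gamma^2(h+t)}.$$

Rotate the $v$ contour to $\arg v=-\frac\pi2\operatorname{sign}(\operatorname{Im}t)$. This is allowed because (2.3) defines $g_{\mathcal O,k}$ for $|\arg v|<2\pi$, with the same power bounds at $0$ and $\infty$ along each ray. Map $|v|>1$ to $|v|<1$ using the symmetry above (2.4). The numerator is then at most

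$$2e^{-\pi|\operatorname{Im}t|/2}\int_0^1d\nu\,\nu^{\gamma-1}|g_{\mathcal O,k}(i\nu)|.$$

For the denominator, the reflection formula gives $\Gamma^{-2}(\Delta_\phi-h)\le C\chi_{\mathcal O}\Gamma^2(1+h)$. For real $A\ge\gamma$ and real $B$, the product formula gives

$$\Big|\frac{\Gamma(A)}{\Gamma(A+iB)}\Big|^2=\prod_{j\ge0}\Big(1+\frac{B^2}{(A+j)^2}\Big)\le C(1+|B|)\,e^{\pi|B|}.$$

Apply this to $\Gamma(-t)$ and to $\Gamma(h+t)$. The ratio $\Gamma(1+h)/\Gamma(h+\operatorname{Re}t)$ is bounded by a power of $J$. The net exponential growth is $e^{3\pi|\operatorname{Im}t|/2}$. So for $\kappa>3\pi/2$ and $h<J$,

$$\|Q\|_\kappa\le CJ^C\chi_{\mathcal O}\int_0^1d\nu\,\nu^{\gamma-1}|g_{\mathcal O,k}(i\nu)|.$$

Since $\gamma>\beta$, equation (B.3) now gives $\sum_{h<J}|a_{\mathcal O}|\|Q\|_\kappa\le CJ^{C}$. Finally, $m\ge ch$ by (A0). Summing over dyadic ranges of $h$ proves (2.8) for large $n$. ∎
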